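\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\noindent\textbf{Proof : }}{ $\Box$\bigskip}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}
\newcommand{\Cris}{\mathrm{Cris}^\dagger}
\newcommand{\Cons}{\mathrm{Cons}^\dagger}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\Ext}{\mathrm{Ext}}

\title{Crystals on the overconvergent site are ind-constructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Stum identified the finitely presented modules on the overconvergent site with overconvergent isocrystals. We remove the finiteness condition. Over any complete ultrametric field, the category of all crystals on a variety is the ind-completion of the category of constructible crystals. On a geometrically unibranch variety, the quasi-coherent crystals form the ind-completion of the finitely presented ones. Counterexamples show that this extends neither to a general base nor to the derived category.

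\medskip\noindent Mathematics Subject Classification: 14F30
\end{abstract}

\tableofcontents

\section*{Introduction}

In a good theory of coefficients, the small objects determine the large ones. A torsion \'etale sheaf on a variety is a filtered colimit of constructible sheaves (\cite{SGA4}, IX.2), and a quasi-coherent module is the union of its coherent submodules. We prove here that the coefficients of rigid cohomology behave in the same way.

Let $K$ be a complete ultrametric field and $X$ a variety over its residue field. In \cite{LS06}, Le Stum attaches to $X$ a ringed site and a category $\Cris(X)$ of crystals on it, subject to no finiteness condition. His main theorem, completed in \cite{LS11}, is that in characteristic zero the crystals of finite presentation are the overconvergent isocrystals of Berthelot \cite{Ber96}. He later enlarged this class to the category $\Cons(X)$ of \emph{constructible} crystals, which are finitely presented along a stratification, and described them by means of connections (\cite{LS16}, \cite{LS22}). Lazda \cite{La23} compared constructible crystals with arithmetic $\mathcal D$-modules. Qin \cite{Qin} identifies a solid variant of crystals with sheaves on a stack. As far as we know, none of these works tells how a general crystal is related to the finitely presented ones.

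Our main result (Theorem \ref{main}) is an equivalence
$$
\Ind \Cons(X) \simeq \Cris(X),
$$
with no assumption on $X$, on the characteristic of $K$, on its valuation or on its residue field. Thus, in characteristic zero, every crystal is obtained from overconvergent isocrystals on subvarieties by extension by zero, finitely many extensions and one filtered colimit. Moreover, constructibility becomes an intrinsic notion: the constructible crystals are the compact objects.

Our second result (Theorem \ref{qc}) allows infinite presentations in Le Stum's theorem. If $X$ is geometrically unibranch, for example normal, and $K$ has characteristic zero, then
$$
\Ind \mathrm{Isoc}^\dagger(X/K) \simeq \mathrm{Mod}^\dagger_{\mathrm{qc}}(X),
$$
where the right hand side denotes the quasi-coherent crystals. The main step extends to infinite rank a theorem of Langer and Zhang \cite{LZ} on subobjects of overconvergent isocrystals.

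The last section shows that the natural strengthenings of these statements are false. The second theorem fails for a curve with double points. The first one fails over the formal affine line as a base. It has no derived version either: because of Liouville numbers, $\Ext^2$ is not the same for crystals and for all modules on the site.

The difficulty in the proof is that a crystal is given by an arbitrary sheaf of modules on a tube, and that tubes are not compact. On such a space, sections do not commute with filtered colimits of sheaves. We show that they do for crystals (Proposition \ref{key}), by a Hartogs type argument. Several ingredients are classical. Lemma \ref{free} rests on Dwork's generic disc, and Proposition \ref{generic} adapts the usual proof that comodules are locally finite. Propagating convergence from a generic point by logarithmic convexity is in the spirit of Kedlaya's generization (\cite{Ke07}, section 3). Descending along a projective morphism by flat descent on tubes is an idea that one finds in \cite{La17}.

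\section*{Warning}

The theorem of \cite{LS06} holds over any formal base $S$. Our theorems are for $S = \mathrm{Spf}\,\cV$ only; section \ref{counter} explains why. What we call a crystal, following \cite{LS06}, is called an isocrystal in \cite{LS16}.

\section*{Notations}

Any subset $T$ of an analytic variety $V$ is endowed with the restriction $\cO$ of $\cO_V$. A section of a sheaf over $T$ means a section of its restriction to $T$, and the \emph{support} of a section is the set where its germ is not zero. For $T \subset V$ and $T' \subset V'$, we write $T \times T'$ for $p_1^{-1}(T) \cap p_2^{-1}(T') \subset V \times V'$. The closed unit polydisc is $\B^e$. For $\Delta \subset [0,1)^m$, we set
$$
D(\Delta) := \{u \in \A^{m,\mathrm{an}}_K,\ (|u_1|, \ldots, |u_m|) \in \Delta\}.
$$
The map $T \times D(\Delta) \to T \times \Delta$ is proper and surjective with connected fibers. Hence $T \times D(\Delta)$ is compact (resp.\ connected) when $T$ and $\Delta$ are.

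\section*{Conventions}

The field $K$ is complete for a non trivial ultrametric absolute value, $\cV$ is its ring of integers and $k$ its residue field. A variety is a $k$-scheme of finite type. Analytic varieties are Berkovich spaces. A crystal on $X$ is a crystal on the site $\mathrm{AN}^\dagger(X/\cV)$ of \cite{LS06}. We call it \emph{lisse} if it is finitely presented, and \emph{constructible} if $X$ is a finite union of locally closed subvarieties on which it is lisse. We freely use the following standard facts.

\begin{enumerate}
\item[(A)] On any subset of a smooth analytic variety, a section of a locally free module has open and closed support.
\item[(B)] Sections over a compact subset extend to a neighborhood and commute with filtered colimits. Let $T$ be closed in a subset $T'$ which is locally compact and countable at infinity. Then locally free modules of finite rank on $T$, and their morphisms to a given module on $T'$, extend to a neighborhood of $T$, uniquely up to shrinking (\cite{LS06}, 6.1 and 6.5).
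\item[(C)] A finite flat morphism is proper and open, and its direct image preserves locally free modules of finite rank.
\end{enumerate}

\section{Charts}

A \emph{chart} of $X$ is an immersion $X \hookrightarrow \mathcal P_k$, where $\mathcal P$ is a smooth affine $\cV$-scheme. Put $V := \mathcal P_K^{\mathrm{an}}$. Completing a projective closure of $\mathcal P$, we obtain an object $(X,V)$ of the site. We write $\tube X$, $\tube X_2$ and $\tube X_3$ for the tubes of $X$ in $V$, $V^2$ and $V^3$, and $\delta$ for the diagonal map. Recall that the tube of a closed subvariety is open in $\tube X$, and that of an open subvariety is closed.

By \cite{LS06}, 9.2, 9.4, 9.9 and 9.11, which hold in any characteristic, every object of the site maps locally to $(X,V)$, and the realization $E \mapsto E_V$ is an equivalence between crystals and $\cO$-modules on $\tube X$ endowed with a Taylor isomorphism
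$$
\epsilon : p_2^*E_V \simeq p_1^*E_V
$$
on $\tube X_2$ satisfying the cocycle condition. Lisse crystals correspond to finitely presented modules. We denote by $E_x$ the stalk of a realization at a point $x$. Every stalk is obtained by extension of scalars from a stalk in a chart of an affine open subset.

If $t : \mathcal P \to \A^d_\cV$ is \'etale and $G := D([0,1)^d)$, then $p_1$ and $\tau := p_2^*t - p_1^*t$ define an isomorphism of ringed spaces
$$
\tube X_2 \simeq \tube X \times G,
$$
and similarly $\tube X_3 \simeq \tube X_2 \times G$. Indeed, we get an isomorphism between the tubes by \cite{LS06}, 2.7, and an \'etale morphism with trivial residue extension is a local isomorphism (\cite{Be93}, 3.4.1).

A \emph{lifting} is a chart with such coordinates for which $X = \mathcal P_k$ is irreducible. Any smooth variety has liftings locally. In a lifting, the tube of a non empty open subset is compact and connected, there is a unique point $\xi$ above the generic point, and $\cO_\xi$ is a field. For $f \in \cO(\mathcal P)$ with non zero reduction and $0<\lambda < 1$, the compact sets $\{x \in \tube X,\ |f(x)| \geq \lambda\}$ form a filtered family with intersection $\{\xi\}$. Any neighborhood of $\xi$ therefore contains one of them, and in particular the tube of a dense open subset.

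\begin{lem}\label{free}
Let $V$ be a smooth analytic variety, $x \in V$, and $F$ an $\cO_{V,x}$-module whose two inverse images over $\cO_{V^2,\delta(x)}$ are isomorphic. Then $F$ is free.
\end{lem}

\begin{pf}
Let $L$ be the completed residue field at $x$. The fiber of $p_1$ at $x$ is $V_L$, and $\delta(x)$ defines a point $x'$ of $V_L$ above $x$. Restricting to this fiber gives
$$
F \otimes_{\cO_{V,x}} \cO_{V_L,x'} \simeq (F \otimes_{\cO_{V,x}} L) \otimes_L \cO_{V_L,x'},
$$
which is free. The map $\cO_{V,x} \to \cO_{V_L,x'}$ is faithfully flat (\cite{Be93}, 2.1.3). Now projectivity descends under faithfully flat maps (Raynaud--Gruson), and projective modules over a local ring are free (Kaplansky); see \cite{St}, Tags 05A9 and 0593.
\end{pf}

\begin{prop}\label{abelian}
All the stalks of a crystal are free. Crystals are stable under kernels and colimits of modules. Lisse crystals have locally free realizations. Lisse (resp.\ constructible) crystals are stable under finite sums, kernels and cokernels.
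\end{prop}

\begin{pf}
The first assertion follows from the lemma. Colimits commute with inverse images, so they preserve crystals. A morphism of crystals has flat target and flat cokernel, hence flat image, and its kernel therefore commutes with inverse images. A finitely presented module with free stalks is locally free. This applies to the cokernel of a morphism of lisse crystals, whose kernel is then locally free too. The constructible case follows by stratifying.
\end{pf}

A finite open covering of $X$ induces a finite closed covering of each tube. Modules glue along such coverings, and being locally free of finite rank can be checked on them. Thus crystals, and lisse crystals, glue for the Zariski topology.

If $\gamma : Y \hookrightarrow X$ is an immersion, extending all the realizations by zero defines a functor $\gamma_\dagger : \Cris(Y) \to \Cris(X)$, because extension by zero commutes with inverse images (compare \cite{LS16}, \cite{LS22}). It preserves constructibility. When $\gamma$ is closed, $\gamma_\dagger E_{|Y}$ is a subcrystal of $E$, and when $\gamma$ is open, it is a quotient of $E$. Given an open immersion $j : U \hookrightarrow X$ and a morphism $M \to E_{|U}$, we set
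$$
E\langle M\rangle := E \times_{j_\dagger E_{|U}} j_\dagger M.
$$
This crystal maps to $E$. It is equal to $M$ on $U$ and to $E$ on $X \setminus U$.

Since $X$ and $X_{\mathrm{red}}$ have the same tubes, they have the same crystals. Imperfect residue fields will be handled as follows.

\begin{lem}\label{field}
Any finite purely inseparable extension $k'$ of $k$ is the residue field of a finite extension $K'$ of $K$. Crystals on $X_{k'}$ relative to $K'$ are equivalent to crystals on $X$ with a $K$-linear action of $K'$. This equivalence respects lisse crystals, and the inverse image of $E$ corresponds to $E \otimes_K K'$.
\end{lem}

\begin{pf}
We build $K'$ by successively adjoining $p$-th roots of elements whose reduction is not a $p$-th power, where $p = \mathrm{Char}\,k$. In a chart, the projection $V_{K'} \to V$ is finite and the inverse image of $\tube X$ is $\tube{X_{k'}}$. Direct image identifies $\cO$-modules upstairs with $\cO \otimes_K K'$-modules downstairs. The same holds on $V^2$ and $V^3$, compatibly with inverse images. We conclude by gluing.
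\end{pf}

\section{Geometric results}

A \emph{normalization} of $\A^n$ is a finite locally free morphism $\rho : \A^n_\cV \to \A^n_\cV$. We use the same letter for its special fiber and for its analytic generic fiber. Since $\rho$ is finite, we have $\rho^{-1}(\tube Z) = \tube{\rho^{-1}(Z)}$ for any $Z \subset \A^n_k$.

\begin{lem}\label{noether}
If $Z \subset \A^n_k$ is closed of dimension at most $d \leq n$, there exists a normalization with $\rho(Z) \subset \A^d_k \times 0$.
\end{lem}

\begin{pf}
Assume $d < n$ and choose a non constant polynomial vanishing on $Z$. After a substitution $x_i \mapsto x_i + x_n^{N_i}$ for $i<n$, we may assume that it is monic in $x_n$. Lift it to a polynomial $h$ over $\cV$ which is monic in $x_n$. Then $(x_1, \ldots, x_{n-1}, h)$ is a normalization sending $Z$ into $\A^{n-1}_k \times 0$, and we iterate.
\end{pf}

\begin{prop}\label{hartogs}
Let $\xi$ be the Gauss point of $\B^e$, let $U \subset \A^e_k$ be a dense open subset and $\Lambda \subset [0,1)^m$ a connected open subset. Let $\cN$ be locally free of finite rank on $\tube U \times D(\Lambda)$. Then any section $s$ of $\cN$ over $\{\xi\} \times D(\Lambda)$ extends to $\tube{U'} \times D(\Lambda)$ for some dense open subset $U' \subset U$.
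\end{prop}

\begin{pf}
We may assume $e \geq 1$. Say that $s$ extends above $\Sigma \subset \Lambda$ if its restriction to $\{\xi\} \times D(\Sigma)$ extends to $\tube U \times D(\Sigma)$. Such an extension is unique by (A). Fix $r_0 \in \Lambda$. By compactness, we can shrink $U$ so that $s$ extends above $r_0$.

Choose a normalization $\sigma$ of $\A^e$ sending the complement of $U$ into $\{x_e = 0\}$, and shrink $U$ to $\sigma^{-1}(x_e \neq 0)$. We have $\sigma^{-1}(\xi) = \{\xi\}$. Replacing $\cN$ with its direct image, we may thus assume that
$$
\tube U = \{x \in \B^e,\ |x_e| = 1\}.
$$
Let $\Delta \subset \Lambda$ be a product of compact intervals with end points in $\sqrt{|K|}$, and $\Delta^\circ$ its interior in $[0,1)^m$. Since $\Lambda$ is connected, it suffices to show that, if $s$ extends above one point $r \in \Delta^\circ$, then it extends above $\Delta^\circ$.

The compact set $\tube U \times D(\Delta)$ has a basis of affinoid neighborhoods, so that $\cN$ is there a direct factor of a free module of finite rank. We may therefore assume that $\cN = \cO$. The extension above $r$ is a Laurent series $\sum c_{\mu\nu}x^\mu u^\nu$ with $\mu_1, \ldots, \mu_{e-1} \geq 0$. Let $\Omega \subset \mathbf R_{>0}^{e+m}$ be the set of polyradii at which it converges. It is logarithmically convex. It contains $B \times \{r_1\}$ for some neighborhood $B$ of $\mathbf 1 = (1, \ldots, 1)$ and some $r_1$ with positive coordinates.

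On the fiber above $\xi$, the section $s$ induces a Laurent series in $u$ that converges on $D(\Delta)$, and whose $\nu$-th coefficient has absolute value $\max_\mu |c_{\mu\nu}|$. Hence $(\mathbf 1, r') \in \Omega$ for all $r' \in \Delta$ with positive coordinates. Moreover, $u_i$ has no negative exponent when the $i$-th side of $\Delta$ contains $0$.

Any $r'' \in \Delta^\circ$ with positive coordinates can be written $r'^{\,1-\theta}r_1^\theta$ with $r' \in \Delta^\circ$ and $\theta > 0$ small. By convexity, $\Omega$ is a neighborhood of $(\mathbf 1, r'')$. Our series thus converges in a neighborhood of $\tube U \times D(\Delta^\circ)$. By (A), it agrees with $s$ on the connected set $\{\xi\} \times D(\Delta^\circ)$.
\end{pf}

\section{Generic stalks}

If $X$ is irreducible, a \emph{generic stalk} of a crystal is a stalk of any realization at a point lying above the generic point of $X$. A morphism is \emph{generically injective} if it is injective on all the generic stalks.

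\begin{prop}\label{generic}
Let $E$ be a crystal on an irreducible variety $X$.
\begin{enumerate}
\item All the generic stalks of $E$ have the same rank. If $E$ is lisse and this rank is zero, then $E$ vanishes on a dense open subset.
\item Given finitely many germs in generic stalks, there exist a dense open subset $U$, a lisse crystal $M$ on $U$ and a generically injective morphism $M \to E_{|U}$ whose image contains these germs. If $E = \varinjlim E_i$ is a filtered colimit, we may require that this morphism factors through some $E_{i|U}$.
\end{enumerate}
\end{prop}

\begin{pf}
We first prove 1, together with the \emph{weak form} of 2 in which neither injectivity nor factorization is required. It is enough to do so in one chart of a dense open subset. We may also extend $K$ as in Lemma \ref{field}: a morphism $M \to E_{|U} \otimes_K K'$ can be composed with a $K$-linear retraction $K' \to K$. We may thus assume that $X$ is reduced with function field separable over $k$.

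Write this field as $k(t)[y]/(h)$ with $h \in k[t_1, \ldots, t_d][y]$ monic and separable. Lifting $h$ and inverting a multiple of its discriminant, we obtain, after shrinking $X$, a lifting $\mathcal P$ which is finite \'etale over an open subset of $\A^d_\cV$. In this chart, $E_\xi$ is the only generic stalk, and any neighborhood of $\xi$ contains the tube of a dense open subset. This proves 1.

Let $F$ be the field $\cO_\xi$. In $\tube X_2$, we have $p_1^{-1}(\xi) = p_2^{-1}(\xi) = \{\xi\} \times G$. Let $R$ be the ring of sections of $\cO$ on this connected set, seen as an $F$-algebra through $p_1$. By (A), expansion in $\tau$ embeds $R$ into $F[[\tau]]$, and the sections of $p_1^*E_V$ on this set form the module $E_\xi \otimes_F R$. We get a map
$$
\theta : E_\xi \to E_\xi \otimes_F R, \quad s \mapsto \epsilon(p_2^*s).
$$
Given $s$, write $\theta(s) = \sum_{l=1}^r s_l \otimes \phi_l$ with $\phi_l = \sum_\nu \phi_{l\nu}\tau^\nu$ linearly independent over $F$. Let $N$ be the span of the $s_l$. Setting $\tau = 0$ shows that $s \in N$.

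We claim that $\theta(N) \subset N \otimes_F R$. Let $\ell$ be a linear form on $E_\xi$ that kills $N$, and put $\psi_l := (\ell \otimes 1)\theta(s_l)$. Applying $\ell$ to the cocycle relation
$$
\sum_l p_{12}^*\theta(s_l)\, p_{23}^*\phi_l = \sum_l s_l \otimes p_{13}^*\phi_l
$$
and expanding in $p_{23}^*\tau$, we obtain $\sum_l \psi_l\, p_2^*\phi_{l\nu} = 0$ for all $\nu$. The matrix $(\phi_{l\nu})$ has rank $r$, so that all the $\psi_l$ vanish. This proves the claim.

Taking sums, we find a finite dimensional subspace $N$ containing all the given germs and such that $\theta(N) \subset N \otimes_F R$. In a basis $(e_l)$ of $N$, write $\theta(e_l) = \sum_q e_q \otimes \Phi_{ql}$. We apply Proposition \ref{hartogs} to the direct image of $\cO$ under the finite map $t \times \mathrm{Id}_G$. It shows that the matrix $\Phi$ extends to $\tube U \times G = \tube U_2$ for some dense open subset $U$. By (A), $\Phi$ still satisfies the cocycle condition and is the identity on the diagonal. It is therefore invertible and defines a lisse crystal $M$ on $U$.

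Shrinking $U$, we may assume that the $e_l$ are defined on $\tube U$ and that the section $\epsilon(p_2^*e_l) - \sum_q e_q \otimes \Phi_{ql}$ has zero germ at $\delta(x)$ for all $x \in \tube U$. On the connected set $\{x\} \times G$, the module $p_1^*E_V$ is free because $E_x$ is. By (A), our section vanishes identically. We obtain a morphism $M \to E_{|U}$, and the weak form is proved.

Now let $E = \varinjlim E_i$, possibly a constant system. The given germs come from some $E_i$. By the weak form, there exists a morphism $M \to E_{i|U}$, with $M$ lisse, whose image in $E$ contains them. Choose $i$, $U$ and $M$ so that $M$ has minimal generic rank. If $M \to E_{|U}$ is not generically injective, then the kernel of $M \to E_{j|U}$ has a non zero generic stalk for some $j \geq i$. After shrinking $U$, this kernel receives a generically non zero morphism from a lisse crystal $M'$. The cokernel of $M' \to M$ is lisse, maps to $E_{j|U}$ and has smaller rank, a contradiction.
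\end{pf}

\begin{cor}\label{identity}
Let $E$ be a crystal on a variety $X$ with a chart, $z$ a point of $X$, $T \subset \tube z$ any subset and $\cL$ a locally free module of finite rank on $T$. Any section of $\cL \otimes E_V$ over $T$ has open and closed support.
\end{cor}

\begin{pf}
Apply the proposition to the closure of $z$. Locally on $T$, the section lies in a locally free submodule $\cL \otimes M_V$, and we use (A).
\end{pf}

\begin{cor}\label{fg}
If a constructible crystal $C$ is the filtered union of subcrystals $C_i$, then $C = C_i$ for some $i$.
\end{cor}

\begin{pf}
By noetherian induction, we may assume that $X$ is irreducible and $C$ is lisse, and it suffices to obtain equality on a dense open subset. Take $M \to C_{i|U}$ with $M$ lisse, whose image contains a basis of a generic stalk of $C$. The cokernel of $M \to C_{|U}$ is lisse of generic rank zero, so it vanishes on a dense open subset.
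\end{pf}

\section{Sections on tubes}

\begin{prop}\label{key}
Let $\rho$ be a normalization of $\A^{e+m}$ and $Y := \rho^{-1}(\A^e_k \times 0)$. Let $\Lambda \subset [0,1)^m$ be a connected open subset and $\cL$ a locally free module of finite rank on
$$
W := \rho^{-1}(\B^e \times D(\Lambda)) \subset \tube Y.
$$
Then the functor $E \mapsto \Gamma(W, \cL \otimes E_V)$ commutes with filtered colimits of crystals on $Y$.
\end{prop}

\begin{pf}
Let $E = \varinjlim E_i$, $\cF := \cL \otimes E_V$ and $\cF_i := \cL \otimes E_{iV}$. For $T \subset \B^e$ and $\Delta \subset \Lambda$, we put $W(T,\Delta) := \rho^{-1}(T \times D(\Delta))$. We fix $r_0 \in \Lambda$.

\medskip\emph{Step 1. Let $b \in \B^e$, let $\Delta$ be connected and let $E'$ be any crystal. A section of $\cL \otimes E'_V$ over $W(b,\Delta)$ whose germs vanish on one fiber of $\rho$ is zero.}

The points of $W(b,\Delta)$ specialize into the fiber of $\rho$ at $(\tilde b, 0)$. This fiber is finite, and none of its points $z$ lies in the closure of another one. The sets $\tube z \cap W(b,\Delta)$ are therefore open in $W(b,\Delta)$. By Corollary \ref{identity}, the support of our section is open and closed. By (C), so is its image in the connected set $\{b\} \times D(\Delta)$. This image misses a point, so it is empty.

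\medskip\emph{Step 2. If $T$ is compact and $\Delta$ is connected, a section of $\cF_i$ over $W(T,\Delta)$ that vanishes in $\cF$ vanishes in some $\cF_j$.}

Pick $r \in \Delta$. The assertion holds over the compact set $W(T,r)$, and we apply Step 1. In particular, the map $\varinjlim \Gamma(W,\cF_i) \to \Gamma(W,\cF)$ is injective. In order to prove that it is surjective, we now fix $s \in \Gamma(W,\cF)$.

\medskip\emph{Step 3. There is a dense open subset $U \subset \A^e_k$ such that $s$ lifts to some $\cF_j$ over $W(\tube U, \Lambda)$.}

Let $\xi$ be the Gauss point. The set $W(\xi,\Lambda)$ lies above the generic points of $Y$, and the open subsets $Y_U := \rho^{-1}(U \times 0)$ are cofinal among the dense open subsets of $Y$. Choose a fiber of $\rho$ in $W(\xi,\Lambda)$. Proposition \ref{generic}, applied to each component of $Y$, gives a lisse crystal $M$ on some $Y_U$ and a morphism $M \to E_{j|Y_U}$ such that $\cL \otimes M_V \to \cF$ is injective on $W(\xi,\Lambda)$ and reaches the germs of $s$ on the chosen fiber.

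By Step 1, applied to the cokernel of $M \to E_{|Y_U}$ extended by zero, $s$ comes over $W(\xi,\Lambda)$ from a section $s'$ of $\cL \otimes M_V$. By Proposition \ref{hartogs}, applied to $\rho_*(\cL \otimes M_V)$, we can shrink $U$ so that $s'$ extends to $W(\tube U,\Lambda)$. Shrinking $U$ again, we may assume by compactness that the image of $s'$ agrees with $s$ over $W(\tube U, r_0)$. They then agree over $W(\tube U,\Lambda)$ by Step 1.

\medskip
Since $W(\B^e,r_0)$ is compact, $s$ lifts over this set to a section $s_i$ of some $\cF_i$. We write $s_j$ for its image in $\cF_j$.

\medskip\emph{Step 4. There exists $j$ such that, for all $b \in \B^e$, the restriction of $s_j$ to $W(b,r_0)$ extends to $W(b,\Lambda)$.}

Let $Z \subset \A^e_k$ be an irreducible closed subset, of dimension $c$. By noetherian induction, it suffices to find an index that works for all $b$ in the tube of a dense open subset of $Z$. Choose a normalization $\sigma$ of $\A^e$ with $\sigma(Z) = \A^c_k \times 0$, and put $\rho' := (\sigma \times \mathrm{Id}) \circ \rho$. If $U \subset \A^c_k$ is a dense open subset, then $Z' := \sigma^{-1}(U \times 0)$ contains a dense open subset of $Z$, and
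$$
W(\tube{Z'}, \Delta) = \rho'^{-1}\big(\tube U \times D([0,1)^{e-c} \times \Delta)\big).
$$
Step 3, applied to $\rho'$ and $[0,1)^{e-c} \times \Lambda$, gives $U$ and a lift of $s$ to some $\cF_j$ over $W(\tube{Z'},\Lambda)$. Step 2, applied to $\rho'$, to the compact set $\tube U$ and to $[0,1)^{e-c} \times \{r_0\}$, shows that this lift agrees with $s_j$ over $W(\tube{Z'},r_0)$ once $j$ is increased.

\medskip\emph{Step 5. Gluing.}

Take $j$ as in Step 4, and let $\Delta \subset \Lambda$ be a compact connected subset containing $r_0$. By compactness, the extension over $W(b,\Delta)$ spreads out to $W(T_b,\Delta)$ for some open neighborhood $T_b$ of $b$ in $\B^e$, and we may assume that it agrees with $s_j$ over $W(T_b,r_0)$. By Step 1, all these sections are compatible when $b$ and $\Delta$ vary. The interiors of the sets $\Delta$ cover $\Lambda$, so we obtain a section of $\cF_j$ over $W$. Its image is $s$, by Step 1 again.
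\end{pf}

\section{Constructible crystals}

\begin{prop}\label{glue}
Let $\rho$ be a normalization of $\A^n$ and $1 \leq d \leq n$. Put
$$
X := \rho^{-1}(\A^d_k \times 0), \quad Y := \rho^{-1}(\A^{d-1}_k \times 0), \quad U := X \setminus Y.
$$
Let $E$ be a crystal on $X$ such that $E_{|U}$ is lisse and $E_{|Y} = \varinjlim C_i$ is a filtered colimit of constructible crystals. Then there exist a constructible crystal $C$ and a morphism $C \to E$ which is an isomorphism on $U$.
\end{prop}

\begin{pf}
The map
$$
(|\rho_d|, \ldots, |\rho_n|) : \tube X \to [0,1] \times [0,1)^{n-d}
$$
is proper, and $\tube U$ is defined by $|\rho_d| = 1$. Hence $\tube U$ has a basis of neighborhoods in $\tube X$ of the form
$$
W = \{|\rho_d| > \lambda(|\rho_{d+1}|, \ldots, |\rho_n|)\}
$$
with $\lambda : [0,1)^{n-d} \to (0,1)$ continuous. We call them \emph{standard}. For such a neighborhood, $W' := W \cap \tube Y$ has the form considered in Proposition \ref{key}, with $e = d-1$. The same applies to $\tube U_2 \subset \tube X_2$, using the normalization $\rho \times \mathrm{Id}$ of $\A^{2n}$ in the coordinates $(x,\tau)$.

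By (B), there exist a standard neighborhood $W$, a locally free module $\cL$ of finite rank on $W$ and a morphism $g : \cL \to E_V$ on $W$ which is an isomorphism on $\tube U$. By (B) again, there exist a standard neighborhood $W_2 \subset p_1^{-1}(W) \cap p_2^{-1}(W)$ of $\tube U_2$ and a morphism $\epsilon_\cL : p_2^*\cL \to p_1^*\cL$ on $W_2$ such that
$$
\epsilon_E \circ p_2^*g = p_1^*g \circ \epsilon_\cL.
$$
Proposition \ref{key}, applied to the dual of $\cL$, shows that $g$ lifts over $W'$ to a morphism $g_i : \cL \to C_{iV}$. Applying it again, on $W_2' := W_2 \cap \tube Y_2$, we can increase $i$ so that
\begin{equation}\label{compat}
\epsilon_{C_i} \circ p_2^*g_i = p_1^*g_i \circ \epsilon_\cL \quad \text{on } W_2'.
\end{equation}

Let $\mathcal C$ be the pushout of the diagram of modules on $\tube X$
$$
\cL_W \longleftarrow \cL_{W'} \stackrel{g_i}{\longrightarrow} (C_{iV})_{\tube Y},
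$$
where an index means extension by zero from the given open subset. It maps to $E_V$, and it is equal to $E_V$ on $\tube U$ and to $C_{iV}$ on $\tube Y$. Its formation commutes with $p_1^*$ and $p_2^*$. By (\ref{compat}), $\epsilon_\cL$ and $\epsilon_{C_i}$ induce a morphism $p_2^*\mathcal C \to p_1^*\mathcal C$ on $W_2$, which glues with $\epsilon_{C_i}$ on the open subset $\tube Y_2$.

The resulting morphism on $\tube X_2$ restricts to $\epsilon_E$ on $\tube U_2$ and to $\epsilon_{C_i}$ on $\tube Y_2$. Looking at the stalks, we see that it is an isomorphism, that it satisfies the cocycle condition and that it is compatible with $\mathcal C \to E_V$. It defines the required crystal.
\end{pf}

We will say that $X$ \emph{has enough constructibles} if every crystal on $X$ is a quotient of a direct sum of constructible crystals.

\begin{lem}\label{formal}
Assume that $X$ has enough constructibles.
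\begin{enumerate}
\item If $C$ is constructible, then $\mathrm{Hom}(C,-)$ commutes with filtered colimits of crystals.
\item Every crystal on $X$ is a filtered colimit of constructible crystals.
\item If $E$ is a crystal on $X$, $U \subset X$ is open and $C$ is constructible on $U$, then any morphism $C \to E_{|U}$ is the restriction of a morphism $C' \to E$ with $C'$ constructible.
\end{enumerate}
\end{lem}

\begin{pf}
Let $E = \varinjlim E_i$. If $C \to E_i$ vanishes in $E$, then $C$ is the union of the kernels of the maps $C \to E_j$, and one of these maps is zero by Corollary \ref{fg}. Now let $C \to E$ be any morphism. By the same corollary, $C \times_E E_i \to C$ is surjective for some $i$, and there exists a constructible crystal $C_0$ mapping to $C \times_E E_i$ and onto $C$. The kernel of $C_0 \to C$ is constructible and maps to zero in $E$, hence in some $E_j$. Thus $C_0 \to E_j$ factors through $C$. This proves 1.

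Any crystal is the cokernel of a morphism between direct sums of constructible crystals. By 1, it is a filtered colimit of cokernels of morphisms between finite subsums. This proves 2.

For 3, write $E\langle C\rangle = \varinjlim C_i$ with $C_i$ constructible. Every crystal on $U$ extends to $X$, so that $U$ has enough constructibles. By 1, the map $C_{i|U} \to C$ has a section for some $i$. We use this section to form $C' := C_i\langle C\rangle$.
\end{pf}

\begin{thm}\label{main}
For any variety $X$, taking colimits is an equivalence of categories
$$
\Ind \Cons(X) \simeq \Cris(X).
$$
A crystal $C$ is constructible if and only if $\mathrm{Hom}(C,-)$ commutes with filtered colimits of crystals.
\end{thm}

\begin{pf}
A direct factor of a constructible crystal is constructible. By Lemma \ref{formal}, it is thus sufficient to show that $X$ has enough constructibles. This means that any germ $s$ of a crystal $E$, in a chart of an affine open subset, comes from a constructible crystal mapping to $E$.

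Assume first that $X$ is closed in $\A^n_k$, and argue by induction on $d = \dim X$. The germ $s$ lies above some point $z \in X$. It belongs to the subcrystal $\gamma_\dagger E_{|Z}$, where $\gamma : Z \hookrightarrow X$ is the closure of $z$. We may thus assume that $X = Z$. Replacing $E$ with $E\langle M\rangle$, where $M$ is given by Proposition \ref{generic}, we may also assume that $E$ is lisse on a dense open subset. This settles the case $d = 0$.

If $d > 0$, choose a normalization with $X \subset X' := \rho^{-1}(\A^d_k \times 0)$. The extension of $E$ by zero to $X'$ is lisse outside a closed subset of dimension less than $d$. Composing $\rho$ with $\sigma \times \mathrm{Id}$ for a suitable normalization $\sigma$ of $\A^d$ does not change $X'$, and brings this closed subset into $Y := \rho^{-1}(\A^{d-1}_k \times 0)$. Since $\dim Y = d-1$, the induction hypothesis and Lemma \ref{formal} allow us to apply Proposition \ref{glue} on $X'$. Restricting to $X$, we get a morphism $C \to E$, with $C$ constructible, which is an isomorphism above $z$.

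In general, cover $X$ with affine open subsets $U_1, \ldots, U_r$, the germ $s$ being taken in a chart of $U_1$. It comes from some $C \to E_{|U_1}$ with $C$ constructible. Suppose that $C \to E$ has been defined on $U := U_1 \cup \cdots \cup U_{l-1}$. By the last part of Lemma \ref{formal}, its restriction to $U \cap U_l$ extends to $U_l$. We glue and continue.
\end{pf}

\section{Quasi-coherent crystals}

A module is \emph{locally presented} if, locally on the site, it is the cokernel of a morphism between free modules of arbitrary rank. It is then a crystal. A crystal is \emph{quasi-coherent} if it is locally presented on each member of some Zariski open covering of $X$. Both properties are preserved by inverse images and by quotients by lisse subcrystals. We write $\mathrm{Mod}^\dagger_{\mathrm{qc}}(X)$ for the category of quasi-coherent crystals and $\mathrm{Mod}^\dagger_{\mathrm{fp}}(X)$ for that of lisse crystals.

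We will use de Jong's theorem (\cite{dJ}, 4.1, over the perfect closure of $k$) in the following form. If $X$ is affine and irreducible then, after a finite purely inseparable extension of $k$, there exists a projective, surjective and generically finite morphism $X' \to X$ with $X'$ smooth and irreducible.

\begin{lem}\label{indep}
Let $E$ be locally presented on a variety $X$ with a lifting. Given finitely many sections of $E_V$ on an open subset of $\tube X$, the locus where their germs are linearly independent is open and closed. In particular, any section has open and closed support.
\end{lem}

\begin{pf}
Let $T$ be a small compact connected neighborhood of a given point, and $A := \Gamma(T,\cO)$. On $T$, we have $E_V = N \otimes_A \cO$ for some $A$-module $N$, and the sections come from $N$. For $x \in T$, the map $A \to \cO_x$ is an inclusion of domains. The germs at $x$ are thus independent if and only if the sections are independent in $N \otimes_A \mathrm{Frac}\,A$. This condition does not depend on $x$. The last assertion follows since the stalks are free.
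\end{pf}

\begin{lem}\label{connected}
Let $X$ be connected, and let $\varphi : M \to E$ be a morphism from a lisse crystal to a quasi-coherent one. If $\varphi$ vanishes on one stalk, then $\varphi = 0$.
\end{lem}

\begin{pf}
By Proposition \ref{generic}, applied to the image of $\varphi$, the vanishing of $\varphi$ on a stalk only depends on the point of $X$ below it. We may therefore assume that $X$ is irreducible, and then that $X$ is affine and $E$ is locally presented. By de Jong's theorem, we may assume that $X$ is smooth, and finally that it has a lifting. Then $\tube X$ is connected, and we apply Lemma \ref{indep} to the images of local bases of $M_V$.
\end{pf}

A \emph{subbundle} of a module is a locally free submodule of finite rank with flat quotient. This notion is stable under any inverse image.

\begin{lem}\label{descent}
Let $(X,V)$ be a chart and $(X',V')$ any object of the site of $X$. Let $u : R \to \tube X$ be the projection from the tube of their product $(X', V \times V')$. Assume that $u$ is surjective and that $R$ is locally isomorphic over $\tube X$ to an open subset of $\tube X \times \A^{N,\mathrm{an}}_K$. Let $E$ be a crystal on $X$ and $\cL \subset E_{V'}$ a subbundle whose two inverse images on $(X' \times_X X', V' \times V')$ coincide. Then $\cL = M_{V'}$ for some lisse subcrystal $M \subset E$.
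\end{lem}

\begin{pf}
Let $\cN \subset u^*E_V$ be the inverse image of $\cL$. Its two inverse images on $R \times_{\tube X} R$ coincide.

Let $x \in \tube X$. The fiber $u^{-1}(x)$ contains a non empty open subset of an affine space, hence a point with values in a finite separable extension of the completed residue field at $x$. This extension is the completed residue field at the unique point above $x$ of a finite \'etale covering $\pi : V_1 \to V_0$ of a neighborhood of $x$ (\cite{Be93}, 3.4.1). We approximate the coordinates of our point by germs of functions on $V_1$. After shrinking $V_0$, we get a morphism $\sigma : \tube X_{V_1} \to R$ over $\tube X$.

By finite flat descent, $\sigma^*\cN = \pi^*\cN_0$ for a locally free submodule $\cN_0$ of finite rank of $E_V$ on $\tube X_{V_0}$. The submodules $u^*\cN_0$ and $\cN$ become equal on $\tube X_{V_1} \times_{\tube X} R$, so they are equal. Since $u$ is flat and surjective, this property determines $\cN_0$. These submodules therefore glue on $\tube X$.

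The tube of $(X' \times_X X', (V \times V')^2)$ is flat and surjective over $\tube X_2$, and $\epsilon(p_2^*\cN_0)$ and $p_1^*\cN_0$ become equal on it by hypothesis. Hence $\cN_0$ defines a lisse subcrystal $M$. Finally, $M_{V'} = \cL$ because $(X',V \times V') \to (X',V')$ has local sections.
\end{pf}

For $E$ lisse, in mixed characteristic with perfect residue field, the next result follows from \cite{LZ}.

\begin{prop}\label{extend}
Let $X$ be irreducible and geometrically unibranch, and $E$ a quasi-coherent crystal on $X$. Let $M \to E_{|U}$ be a generically injective morphism, with $M$ lisse on a dense open subset $U$. Then there exists a unique lisse subcrystal $\bar M \subset E$ having the same generic stalks as $M$.
\end{prop}

\begin{pf}
If $\bar M_1$ and $\bar M_2$ are two solutions, then $\bar M_1 \to E/\bar M_2$ vanishes by Lemma \ref{connected}. This gives uniqueness. The question is thus local, and we may assume that $X$ is affine and $E$ is locally presented.

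\medskip\emph{The smooth case.} We may assume that $X$ has a lifting. Consider an open subset $W := \{x \in \tube X,\ |f(x)| > \lambda\}$, where $f \in \cO(\mathcal P)$ has non zero reduction and $0 < \lambda < 1$. We first show that, for all $x \in \tube X$,
\begin{equation}\label{fiber}
R_x := (\{x\} \times G) \cap p_2^{-1}(W) \text{ is non empty and connected.}
\end{equation}
On the fiber at $x$, the function $p_2^*f$ is a power series in $\tau$ with integral coefficients. Its reduction is the Taylor series of the reduction of $f$, which is not zero. Hence $R_x$ contains the Gauss point of radius $\eta$ for all $\eta<1$ close enough to $1$. Any point $g \in R_x$ is joined to these by the path of Gauss points of increasing radius centered at $g$, along which $|p_2^*f|$ does not decrease. This proves (\ref{fiber}).

Let $(e_l)$ be a basis of $M_\xi \subset E_\xi$. We can choose $W$ so small that the $e_l$ are defined on $W$ and, by Lemma \ref{indep}, form a basis of a free submodule $\cL$ of $E_V$ on $W$. We may also assume that $\epsilon(p_2^*\cL) = p_1^*\cL$ at $\delta(x)$ for all $x \in W$, since this holds at $\delta(\xi)$. By Lemma \ref{free}, the stalks of $E_V/\cL$ are then free, and $\cL$ is a subbundle.

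For $x \in W$, the module $p_1^*(E_V/\cL)$ is free on $R_x$, and the image of $\epsilon(p_2^*e_l)$ in it vanishes at $\delta(x)$. By (\ref{fiber}) and (A), it vanishes on $R_x$. Thus $\epsilon(p_2^*\cL) \subset p_1^*\cL$ on $p_1^{-1}(W) \cap p_2^{-1}(W)$, and equality follows by symmetry. We conclude with Lemma \ref{descent}, for $X' = X$ and $V' = \{|f| > \lambda\}$.

\medskip\emph{The general case.} We may extend $K$ as in Lemma \ref{field}. Indeed, a solution inside $E \otimes_K K'$ is stable under a projector onto $E \otimes 1$, by Lemma \ref{connected}, and its image is a solution inside $E$. Let then $X' \to X$ be given by de Jong's theorem. The smooth case provides a lisse subcrystal $\bar M' \subset E_{|X'}$. Its two inverse images on $X'' := X' \times_X X'$ agree above the generic point $z$ of $X$.

Every connected component of $X''$ meets the fiber at $z$. To see this, let $X' \to X_1 \to X$ be the Stein factorization. Since $X$ is geometrically unibranch and $X_1$ is irreducible, the finite surjective map $X_1 \to X$ is universally open (\cite{EGA}, 14.4.4). Therefore $X_1 \times_X X_1 \to X$ is open. The map $X'' \to X_1 \times_X X_1$ is proper and surjective with connected fibers. Hence each connected component of $X''$ has open image in $X$.

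By Lemma \ref{connected}, the two inverse images of $\bar M'$ coincide. Choose closed embeddings $X \subset \A^n_k$ and $X' \subset \mathbf P^m_X$, and put $V := \A^{n,\mathrm{an}}_K$ and $V' := V \times \mathbf P^{m,\mathrm{an}}_K$. The graph embeds $X'$ as a closed subvariety of $X \times \mathbf P^n_k \times \mathbf P^m_k$, so that its tube $R$ is open in $\tube X \times V'$. The fibers of $R \to \tube X$ are tubes of fibers of $X' \to X$ after a field extension, and are not empty. Lemma \ref{descent} applies to $\bar M'_{V'}$.
\end{pf}

\begin{thm}\label{qc}
If $X$ is geometrically unibranch, then every quasi-coherent crystal on $X$ is the filtered union of its lisse subcrystals, and
$$
\Ind \mathrm{Mod}^\dagger_{\mathrm{fp}}(X) \simeq \mathrm{Mod}^\dagger_{\mathrm{qc}}(X).
$$
In particular, when $\mathrm{Char}\,K = 0$, we have $\Ind \mathrm{Isoc}^\dagger(X/K) \simeq \mathrm{Mod}^\dagger_{\mathrm{qc}}(X)$.
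\end{thm}

\begin{pf}
We first check that a filtered colimit of lisse crystals is quasi-coherent. If $X$ is closed in $\A^n_k$, its tube is exhausted by Weierstrass domains $T \subset \B^n$, each of which has a basis of affinoid neighborhoods in $V$. By (B), a locally free module of finite rank on $T$ is associated with its module of sections. A filtered colimit of such modules is then associated with a $\Gamma(T,\cO)$-module, and has a presentation on $T$. Our functor is thus well defined. It is fully faithful by Theorem \ref{main}.

Now let $E$ be quasi-coherent. We may assume that $X$ is connected, hence irreducible. By Propositions \ref{generic} and \ref{extend} and Lemma \ref{connected}, the lisse subcrystals of $E$ form a filtered family, and their union $E'$ has the same generic stalks as $E$.

The equality $E' = E$ can be checked after extending $K$ and pulling back to the members of a surjective family of dominant morphisms. We may therefore assume that $X$ has a lifting and that $E$ is locally presented. Then $E_V$ is generated by its sections on a connected open neighborhood of $\xi$. Each of them belongs at $\xi$ to a lisse subcrystal $\bar M \subset E'$, and so it belongs to $\bar M_V$ on the whole neighborhood, by Lemma \ref{indep} applied to $E/\bar M$. Hence $(E/E')_V$ vanishes on some $W$ as in (\ref{fiber}). Since no $R_x$ is empty, the Taylor isomorphism shows that $E/E' = 0$.

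The last assertion follows from Le Stum's equivalence $\mathrm{Mod}^\dagger_{\mathrm{fp}}(X) \simeq \mathrm{Isoc}^\dagger(X/K)$ (\cite{LS06}, \cite{LS11}).
\end{pf}

\section{Counterexamples}\label{counter}

\textbf{Example : } Theorem \ref{qc} fails without the unibranch hypothesis, for the same reason that the pro-\'etale fundamental group of a nodal curve is not profinite (\cite{BS}). Let $X$ be the plane curve $y(y - x^2 + x) = 0$, whose two components meet at two rational points $a$ and $b$. Let $H := K[q^{\pm 1}]$. We glue the constant crystals $H \otimes_K \cO$ on $X \setminus a$ and $X \setminus b$, using the identity on one component of the intersection and multiplication by $q$ on the other one. This gives a quasi-coherent crystal.

Let $M$ be a lisse subcrystal, and $H_a, H_b \subset H$ its fibers at rational points above $a$ and $b$. By Lemma \ref{connected}, $M = H_a \otimes \cO$ on $X \setminus b$ and $M = H_b \otimes \cO$ on $X \setminus a$. Hence $H_a = H_b = qH_a$. Since $H_a$ is finite dimensional, $M = 0$.

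\bigskip

\noindent\textbf{Example : } Theorem \ref{main} fails over the base $S = \mathrm{Spf}\,\cV\{t\}$. The crystals on $S_k/S$ are all the modules on $S_K$ (\cite{LS06}, 7.6). A constructible one is coherent on the open unit disc, where it is generated by its global sections. The extension by zero of $\cO$ from a smaller open disc has no non zero section on the open unit disc. It thus receives no non zero morphism from a constructible crystal.

\bigskip

Crystals form a full subcategory of modules which is stable under extensions (\cite{LS06}, 7.7). Hence $\mathrm{Hom}$ and $\Ext^1$ on the site can be computed in $\Ind \Cons(X)$. This stops in degree two.

\begin{prop}
Assume that $K$ has mixed characteristic $(0,p)$ and let $X = \A^1_k$. There exist a constructible crystal $C$ and a crystal $E$ on $X$ such that the map
$$
\Ext^2_{\Cris(X)}(C,E) \to \Ext^2_{\cO^\dagger}(C,E)
$$
is not surjective. In particular, the functor from $D^b(\Ind \Cons(X))$ to the derived category of the site is not full.
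\end{prop}

\begin{pf}
Let $N$ be the extension by zero of the constant crystal at the origin, and $E := \bigoplus_{i \geq 1} N$. If $C$ is constructible, any surjection of crystals onto $C$ is dominated by one with constructible source. Using this twice, we see that any $2$-extension of $C$ by $E$ in $\Cris(X)$ is equivalent to the pushout of a $2$-extension along a morphism $C_2 \to E$, with $C_2$ constructible. Such a morphism factors through a finite subsum. It is therefore sufficient to find a class in $\Ext^2_{\cO^\dagger}(C,E)$ all of whose components are non zero.

Put $n_1 := 1$, $n_{l+1} := n_l + p^{n_l}$ and $\alpha := \lim n_l \in \mathbf Z_p \setminus \mathbf Z$, so that $|\alpha - n_l| = |p|^{n_l}$. With $\vartheta := t\,d/dt$, we set
$$
g_i := \sum_l p^{-\lfloor n_l/i \rfloor}t^{n_l}, \qquad f_i := (\alpha - \vartheta)g_i.
$$
The series $g_i$ has radius of convergence $\eta_i = |p|^{1/i}$, whereas $f_i$ converges on the open unit disc. Since $\alpha \notin \mathbf Z$, the equation $(\alpha - \vartheta)g = f_i$ has no solution on any annulus $\lambda < |t| < 1$.

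Let $\cW$ be the sheaf on the site of $X$ which is the quotient of $(X, \mathbf G_m^{\mathrm{an}})$ by the equivalence relation $|t' - t| < |t|$. Let $\cW'$ and $\cW'_i$ be the subsheaves defined by $|t| < 1$ and $|t| < \eta_i$. The Taylor isomorphism $(t'/t)^\alpha$ defines a module $L$ of rank one over $\cW$. At a point of the topos (\cite{LS06}, 5.8) lying above $\mathbf G_{m,k}$, the stalk of $\cW$ has one element and that of $\cW'$ is empty. At a point above the origin, the two stalks are equal. In particular, $L$ defines a lisse crystal on $\mathbf G_{m,k}$. We let $C$ be its extension by zero, which is also its direct image (\cite{LS06}, 5.9).

If $w$ and $w'$ denote the localization morphisms attached to $\cW$ and $\cW'$, the sequence
$$
0 \to w'_!L \to w_!L \to C \to 0
$$
is exact on stalks. Since $w_!$ and $w'_!$ are exact, we obtain for any module $E'$ an exact sequence, natural in $E'$,
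$$
\Ext^1_{\cW}(L,E') \to \Ext^1_{\cW'}(L,E') \stackrel{\partial}{\to} \Ext^2_{\cO^\dagger}(C,E').
$$

On the punctured open unit disc, consider the free module of rank two with connection
$$
\nabla_\vartheta e_0 = 0, \qquad \nabla_\vartheta e_1 = \alpha e_1 + f_ie_0.
$$
Its Taylor series converges for $|t' - t| < |t|$, because $\alpha \in \mathbf Z_p$ and integration preserves convergence on open discs. It defines an extension $F_i$ of $L$ by $N = \cO$ over $\cW'$. A section $e_1 + ge_0$ gives a splitting if and only if $(\alpha - \vartheta)g = f_i$. In particular, $g_i$ gives a splitting $\sigma_i$ over $\cW'_i$.

We claim that $\partial[F_i] \neq 0$. Otherwise, $F_i$ is the restriction of an extension of $L$ by $N$ over $\cW$. Lift the basis of $L$ to a section $e$ of this extension near the Gauss point $\xi$. Then $\epsilon(p_2^*e) - (t'/t)^\alpha p_1^*e$ is a section of $p_1^*N_V$, whose stalk at $\delta(\xi)$ is zero. Hence $\nabla_\vartheta e = \alpha e$ in a neighborhood of $\xi$. This neighborhood contains an annulus $\lambda < |t| < 1$, which is a contradiction.

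Finally, let $F \subset \prod_i F_i$ be the sheaf of families $(s_i)$ that have a common image $s$ in $L$ and satisfy, locally, $s_i = \sigma_i(s)$ for all large $i$. Since $\cW'$ is the increasing union of the $\cW'_i$, this is an extension of $L$ by $E$ over $\cW'$, with components $F_i$. All the components of $\partial[F]$ are non zero.
\end{pf}

\begin{thebibliography}{99}

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier. Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), tome 3. Lecture Notes in Math. 305, Springer, 1973.

\bibitem{Be93} V. G. Berkovich. \textsl{\'Etale cohomology for non-Archimedean analytic spaces}. Publ. Math. IH\'ES, 78:5--161, 1993.

\bibitem{Ber96} P. Berthelot. \textsl{Cohomologie rigide et cohomologie rigide \`a supports propres, premi\`ere partie}. Pr\'epublication IRMAR 96--03, 1996.

\bibitem{BS} B. Bhatt and P. Scholze. \textsl{The pro-\'etale topology for schemes}. Ast\'erisque, 369:99--201, 2015.

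\bibitem{EGA} A. Grothendieck. \textsl{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}. Publ. Math. IH\'ES, 28, 1966.

\bibitem{dJ} A. J. de Jong. \textsl{Smoothness, semi-stability and alterations}. Publ. Math. IH\'ES, 83:51--93, 1996.

\bibitem{Ke07} K. S. Kedlaya. \textsl{Semistable reduction for overconvergent $F$-isocrystals I. Unipotence and logarithmic extensions}. Compos. Math., 143:1164--1212, 2007.

\bibitem{LZ} A. Langer and L. Zhang. \textsl{Isocrystals on unibranch varieties and open immersions}. arXiv:2608.26393, 2026.

\bibitem{La17} C. Lazda. \textsl{A note on effective descent for overconvergent isocrystals}. arXiv:1706.05300, 2017.

\bibitem{La23} C. Lazda. \textsl{Rigidification of arithmetic $\mathcal D$-modules and an overconvergent Riemann--Hilbert correspondence}. arXiv:2304.07181, 2023.

\bibitem{LS06} B. Le Stum. \textsl{The overconvergent site I. Coefficients}. arXiv:math/0606127, 2006.

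\bibitem{LS11} B. Le Stum. \textsl{The overconvergent site}. M\'em. Soc. Math. France, 127, 2011.

\bibitem{LS16} B. Le Stum. \textsl{Constructible isocrystals}. Algebra Number Theory, 10(10):2121--2152, 2016.

\bibitem{LS22} B. Le Stum. \textsl{Rigid cohomology of locally noetherian schemes. Part 2: Crystals}. arXiv:2209.07875, 2022.

\bibitem{Qin} J. Qin. \textsl{The arithmetic de Rham stack}. arXiv:2608.20203, 2026.

\bibitem{St} The Stacks Project Authors. \textsl{The Stacks Project}.

\end{thebibliography}

\end{document}
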